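\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\vX}{\mathbf{X}}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Integrable quasi-radially symmetric discrete systems]{Classification of the integrable radially and quasi-radially symmetric discrete systems}
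\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all variational quasi-radially symmetric discrete systems in standard form that are Liouville integrable with rational invariants. The number of degrees of freedom is arbitrary, and no bound is placed on the degree of the invariants. We obtain four families, which are exactly the rational systems of this class with zero algebraic entropy. Every other rational system of the class has entropy at least $\log(5/3)$. This proves the conjecture of Gubbiotti and Latini on the invariants of the $\Sl_2(\RR)$ coalgebra map. For radial and quasi-radial systems with rational invariants it also proves the conjecture of Gubbiotti, Latini and Tapley that integrability is decided by the evolution of the generators.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we decide the integrability of the second order difference systems
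\begin{equation}
\vx_{n+1}+\vx_{n-1}=\vF(\vx_n),\qquad
\vF(\vx)=\varphi(\vx^2)\,\vx+h(\ve\cdot\vx)\,\ve .
\label{eq:sys}
\end{equation}
Here $\vx_n\in\RR^N$ with $N\ge2$, $\ve$ is a unit vector, and $\varphi$, $h$ are real analytic functions on some intervals. These are the variational \emph{quasi-radially symmetric} systems of Gubbiotti, Latini and Tapley \cite{GLT}. For $h\equiv0$ they are the \emph{radially symmetric} ones.

By extending the coalgebra method \cite{BR} to maps, it was proved in \cite{GLT} that \eqref{eq:sys} always has $N-2$ commuting invariants, and $N-1$ in the radial case. The missing invariants were found there in several examples, among them the vector McMillan map of \cite{McLachlan,Suris94} and a vector autonomous discrete Painlev\'e I equation. The authors conjectured that a map with coalgebra symmetry is Liouville integrable precisely when the induced map on the generators is.

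Later work looked for the missing invariants by direct search in bounded degree. For $\Sl_2(\RR)$, Gubbiotti and Latini \cite{GL} determined the systems with a polynomial invariant of degree at most three in the generators. From the evidence in degrees four and five they conjectured that there are no others. For the two-photon algebra $h_6$, Drozdov and Gubbiotti \cite{DG} treated the wider class of potentials $V(\ve\cdot\vx,\vx^2)$, with an invariant at most quadratic in the physical variables. The universal invariants of a chain of larger algebras were computed in \cite{GLvG}. A search in bounded degree cannot show that a system is not integrable.

We remove the bound on the degree for the whole class \eqref{eq:sys}, and allow rational invariants. The result is Theorem \ref{thm:main}. Its main step is a lower bound on the algebraic entropy of every rational system outside an explicit list. To obtain it we count zeros and poles along singularity patterns, an idea due to Halburd \cite{Halburd} and developed in \cite{RGWM,RGWMS}. That method is usually applied to a given planar map whose patterns are known. We turn it into an inequality for four-dimensional maps with arbitrary rational $\varphi$ and $h$, which holds whether or not the singularities are confined.

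The paper is organised as follows. In Section \ref{sec:prelim} we fix the notation and state the classification. In Section \ref{sec:int} we integrate the systems of the list. In Section \ref{sec:ent} we bound the entropy of all the other rational systems. In Section \ref{sec:liou} we pass from invariants to entropy and complete the proof. Section \ref{sec:concl} collects the questions left open.

\section{Coalgebra symmetry and the classification}
\label{sec:prelim}

\subsection{The evolution of the generators}
We write $\vx=\vx_n$, $\vx'=\vx_{n-1}$, and $\vx=(z,\vy)$ with $z=\ve\cdot\vx$. The map $T\colon n\mapsto n+1$ preserves the bracket $\{x_i,x'_j\}=\delta_{ij}$. It is \emph{Liouville integrable} if it has $N$ functionally independent invariants in involution. Up to an additive constant, the non-central generators of $h_6$ are realised by
\begin{equation}
z,\qquad z',\qquad u=\vx^2,\qquad u'=\vx'^2,\qquad w=\vx\cdot\vx',
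\label{eq:gen}
\end{equation}
and the central element equals $1$. With $\varphi=\varphi(u)$ and $h=h(z)$, the generators evolve by
\begin{equation}
\begin{gathered}
z_{n+1}=\varphi z+h-z',\qquad w_{n+1}=\varphi u+hz-w,\\
u_{n+1}=\varphi^2u+2\varphi hz+h^2-2\varphi w-2hz'+u'.
\end{gathered}
\label{eq:red}
\end{equation}
For $N\ge3$ this is a Poisson map $\bar T$ of rank four in five variables, with Casimir $C=\vy^2\vy'^2-(\vy\cdot\vy')^2$. For $h\equiv0$ the variables $u,u',w$ evolve by themselves. We call their evolution the \emph{$\Sl_2(\RR)$ map}. Its Casimir is $uu'-w^2$.

The components of $\vy\wedge\vy'$ are invariants, and the $N-2$ commuting invariants of \cite{GLT} are
\[
C_m=\sum_{1\le i<j\le m}(y_iy_j'-y_jy_i')^2,\qquad m=2,\dots,N-1,\qquad C_{N-1}=C .
\]

\begin{remark}
\label{rem:lift}
Use cylindrical coordinates $z$, $\rho=|\vy|$ and angles, with their conjugate momenta. The $C_m$ are independent commuting functions of the angles and their momenta. The generators \eqref{eq:gen} are functions of $z,\rho,p_z,p_\rho$ and $C$. Hence two commuting invariants of \eqref{eq:red} that are independent at fixed $C$ make $T$ Liouville integrable. In the radial case, spherical coordinates show in the same way that one invariant of the $\Sl_2(\RR)$ map independent of its Casimir is enough.
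\end{remark}

\subsection{The classification}
If $\varphi$ and $h$ are rational, then $T$ is birational. Its \emph{algebraic entropy} \cite{BV} is $S=\lim n^{-1}\log\deg\vx_n$, where $\vx_n$ is regarded as a rational function of $(\vx_{-1},\vx_0)$.

\begin{theorem}
\label{thm:main}
For a system \eqref{eq:sys} with $N\geq 2$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $T$ is Liouville integrable with rational invariants;
\item $\varphi$ and $h$ are rational and $S=0$;
\item $\varphi$ and $h$ are rational and $S<\log(5/3)$;
\item the system belongs to one of the following families.
\begin{enumerate}[label=(\Alph*)]
\item $\varphi\equiv a$ is constant, and $az+h(z)$ equals
\begin{equation}
-\frac{\kappa_1z^2+\kappa_2z+\kappa_3}{\kappa_0z^2+\kappa_1z+\kappa_4}
\qquad\text{or}\qquad z+d+\frac{\kappa}{z-d}.
\label{eq:scalar}
\end{equation}
\item $\vx_{n+1}+\vx_{n-1}=\alpha\vx_n/(\vx_n^2-c)$.
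\item $\vx_{n+1}+\vx_{n-1}=\alpha\vx_n/\vx_n^2+b\ve$.
\item $\vx_{n+1}+\tau\vx_n+\vx_{n-1}=\alpha\vx_n/\vx_n^2+b\ve$, where $\tau(z,\vy)=(\pm z,\pm\vy)$ with independent signs, and $b=0$ if $\tau\ve=-\ve$.
\end{enumerate}
\end{enumerate}
For $N\ge3$ they are also equivalent to:
\begin{enumerate}[label=(\roman*),start=5]
\item $\bar T$ has two commuting rational invariants that are independent at fixed $C$, that is, it is Liouville--Poisson integrable.
\end{enumerate}
The invariants can always be chosen polynomial.
\end{theorem}

The equivalence of (i) and (v) is the conjecture of \cite{GLT} for the class \eqref{eq:sys} and rational invariants. The radial case reads as follows.

\begin{corollary}
\label{cor:radial}
The $\Sl_2(\RR)$ map has a rational invariant independent of its Casimir if and only if $\varphi$ is one of the following functions, each listed with an invariant:
\begin{align*}
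\varphi&=a, && u+u'-aw,\\
\varphi&=\alpha/(u-c), && uu'-c(u+u')-\alpha w,\\
\varphi&=\alpha/u\pm1, && (uu'-2\alpha w+\alpha^2)(u+u'\mp2w).
\end{align*}
For any other $\varphi$ and every $N\ge2$, the largest number of independent commuting rational invariants of the radial system is exactly $N-1$.
\end{corollary}

\begin{remark}
The systems in quasi-standard form of \cite{GL} use the realisation of $\Sl_2(\RR)$ with centrifugal terms. These terms drop out of the evolution of the generators, which is the $\Sl_2(\RR)$ map with $\varphi=2V'$ for the potential $V(u)$. The invariants in Corollary \ref{cor:radial} have degree at most three. So no new system appears in higher degree, which is the conjecture of \cite{GL}, and none appears with rational invariants either.
\end{remark}

\section{The integrable cases}
\label{sec:int}

A function that is symmetric under $\vx\leftrightarrow\vx'$ and invariant under
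\[
\iota\colon\vx'\mapsto\vF(\vx)-\vx'
\]
is an invariant of $T$. By Remark \ref{rem:lift} we need two commuting invariants for each family.

\subsection{The families (A) and (B)}
In family (A) the variables $z$ and $\vy$ decouple. One invariant is $\vy^2+\vy'^2-a\,\vy\cdot\vy'$. For the first function in \eqref{eq:scalar}, the other is McMillan's biquadratic \cite{McMillan}
\[
\kappa_0z^2z'^2+\kappa_1zz'(z+z')+\kappa_4(z^2+z'^2)+\kappa_2zz'+\kappa_3(z+z').
\]
For the second function, $(z-z')[(z-d)(z'-d)-\kappa]$ changes sign at each step, and we take its square.

In family (B) we take $uu'-c(u+u')-\alpha w$ and the Casimir $uu'-w^2$, as in \cite{McLachlan,GLT}. Their leading forms in $(p_z,p_\rho)$ are non-proportional quadratic forms, so they are independent.

\subsection{The families (C) and (D)}
We regard (C) as the case $\tau=0$ of (D), and first assume $\tau=0$ or $\tau\ve=\ve$. Put
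\[
\vp=\vx'-\alpha\vx/u,\qquad \vq=\vx'+\tau\vx-b\ve,
\]
and introduce the symmetric matrices
\[
g_1=zI-\vx\ve^T-\ve\vx^T,\qquad g_2=\vx\vx^T-uI,\qquad g_3=\vx\vx^T .
\]
With $\mathbf{k}=2z\vx-u\ve$, define $g$, $R$, $\boldsymbol\lambda$ and $\vX$ by the table
\[
\begin{array}{c|cccc}
\tau & g & R & \boldsymbol\lambda & \vX\\ \hline
0 & bg_1+g_2+g_3 & u(\vx-b\ve)^2 & 2\vx-b\ve & (\alpha+b^2)\vx-\alpha b\ve-b\mathbf{k}\\
I & bg_1+2g_2 & u & -b\ve & b^2\vx-\alpha b\ve-b\mathbf{k}\\
\diag(1,-I) & g_1 & u & -\ve & b\vx-\alpha\ve-\mathbf{k}
\end{array}
\]

\begin{proposition}
\label{prop:inv}
The functions $H_1=\vp\cdot g\vq$ and $H_2=R\,\vp^2\vq^2$ are polynomials in the generators. They are commuting invariants, and they are independent for each fixed value of $C$.
\end{proposition}

\begin{proof}
We have
\[
g_1\vx=-u\ve,\quad g_1\ve=-\vx,\quad g_2\vx=0,\quad g_2\ve=z\vx-u\ve,\quad g_3\vx=u\vx,\quad g_3\ve=z\vx .
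\]
In each row of the table these relations give
\begin{equation}
g(\vq-\vp)=\vX,\qquad g\nabla R=2R\boldsymbol\lambda .
\label{eq:gX}
\end{equation}
Hence $H_1=\vp\cdot g\vp+\vp\cdot\vX=\vq\cdot g\vq-\vq\cdot\vX$. Put
\[
W=zu'+z'u+(\alpha-2w)(z+z')+bw-\alpha b .
\]
Expanding, we find that in the three rows $H_1$ equals, respectively,
\[
bW+2w^2-uu'-\alpha w,\qquad bW+2(w^2-uu'),\qquad W .
\]
Moreover $u\vp^2=uu'-2\alpha w+\alpha^2$. The remaining factor of $H_2$ is $(\vx-b\ve)^2(\vx'-b\ve)^2$ in the first row, and $(\vx'+\tau\vx-b\ve)^2$ in the others. So $H_1$ and $H_2$ are polynomials in the generators, symmetric under $\vx\leftrightarrow\vx'$. Since $\iota$ sends $(\vp,\vq)$ to $(-\vq,-\vp)$, both are invariants.

Both $\vp$ and $\vq$ differ from $\vx'$ by a gradient, so each is a momentum conjugate to $\vx$. At fixed $\vp$, the operator $\vp\cdot\partial_\vx$ sends the forms $\vp\cdot g_i\vp$, $i=1,2,3$, to $-(\ve\cdot\vp)\vp^2$, $0$ and $2(\vx\cdot\vp)\vp^2$. It sends $\vp\cdot\vx$ to $\vp^2$, and $\vp\cdot\mathbf{k}$ to $2z\vp^2$. Therefore, for some function $\psi(\vx)$,
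\[
\{H_1,\vp^2\}=2(\boldsymbol\lambda\cdot\vp+\psi)\,\vp^2,\qquad
\{H_1,\vq^2\}=2(\boldsymbol\lambda\cdot\vq-\psi)\,\vq^2 .
\]
By \eqref{eq:gX},
\[
\{H_1,R\}=-(\vp+\vq)\cdot g\nabla R=-2R\,\boldsymbol\lambda\cdot(\vp+\vq).
\]
The three logarithmic derivatives add up to zero, so $\{H_1,H_2\}=0$.

Finally, $p_z$ and $p_\rho$ are the components of $\vx'$ in the plane spanned by $\ve$ and $\vx$. The leading forms of $H_1$ and $H_2$ in these variables are the restrictions to this plane of $\vx'\cdot g\vx'$ and $R\,(\vx'^2)^2$. They are algebraically independent, because $g$ preserves the plane and $g\ve$ is not parallel to $\ve$ for generic $\vx$.
\end{proof}

If $\tau\ve=-\ve$ and $b=0$, the substitution $\vx_n\mapsto(-1)^n\vx_n$ changes $(\alpha,\tau)$ into $(-\alpha,-\tau)$. For $b=0$ the function $H_2$ is even in $(\vx,\vx')$, and $H_1$ is even or odd. So $H_1(\vx,-\vx')^2$ and $H_2(\vx,-\vx')$, formed with the parameters $(-\alpha,-\tau)$, are the required invariants.

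\begin{remark}
The case $\tau=I$ is the vector Painlev\'e I equation of \cite{GLT}. Family (C) with $b\neq0$ and the cases $\tau\neq\pm I$ of (D) do not appear there. In a Clifford algebra $\vx/\vx^2=\vx^{-1}$, so these systems are close relatives of the non-Abelian discrete Painlev\'e equations \cite{CM,Adler}. We claim no priority for the individual maps. Our point is that the list is complete.
\end{remark}

\section{Singularity patterns and algebraic entropy}
\label{sec:ent}

In this section $\varphi$ and $h$ are rational, and we prove that (iii) implies (iv). The system restricts to any plane containing $\ve$, and restriction cannot raise degrees. So we take $N=2$ and $\vx=(z,y)\in\CC^2$, with the dot product extended bilinearly.

\subsection{Behaviour at infinity}

\begin{lemma}
\label{lem:inf}
If $S<\log2$, then
\begin{equation}
\vF(\vx)=A\vx+b\ve+\vr(\vx),\qquad A=\diag(\mu,a),\qquad \vr=\varphi_0(u)\vx+h_0(z)\ve,
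\label{eq:asym}
\end{equation}
where the rational functions $\varphi_0$ and $h_0$ vanish at infinity.
\end{lemma}

\begin{proof}
Otherwise the leading part of $\vF$ at infinity has degree $l\ge2$. It is $c_1u^m\vx$, or $c_2z^l\ve$, or the sum of the two. The induced map on directions is the identity, the constant $\ve$, or a non-constant map (by parity in $y$), respectively. So the orbit of a generic direction never meets $z=0$ or $u=0$. Then $\vx_n$ has a pole of order $l^n$ along the hyperplane at infinity of the space of initial data, and $S\ge\log2$.
\end{proof}

\subsection{Singularity patterns}
In this subsection and the next we assume \eqref{eq:asym}, and that $\varphi$ has at most a simple pole at $u=0$. The \emph{polar curves} $\Gamma$ are of three kinds, each with a normal vector $\nu$:
\begin{itemize}
\item the \emph{circles} $u=c$, where $c\ne0$ is a pole of $\varphi$, with $\nu=\vx$;
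\item the \emph{vertical lines} $z=d$, where $d$ is a pole of $h$, with $\nu=\ve$;
\item if $c=0$ is a pole of $\varphi$, the two \emph{null lines} $\CC\nu$, with $\nu=(1,\pm i)$.
\end{itemize}
We write $m(\Gamma)$ for the order of the corresponding pole of $\varphi$ or $h$.

Define polynomials by $P_0=0$, $P_1=1$, $P_{j+1}(t)=tP_j(t)-P_{j-1}(t)$, and put $U_j=\diag(P_j(\mu),P_j(a))$. If $P_j(t)=0$, the $j$th power of $\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$ is $\pm I$. Hence
\begin{equation}
P_j(t)=0\ \Rightarrow\ P_{j-1}(t)=\pm1,\qquad
P_i(t)=P_j(t)=0\ \Rightarrow\ P_{j-i}(t)=0\quad(i<j).
\label{eq:cheb}
\end{equation}

Fix an irreducible hypersurface $D\subset\CC^4$ of initial data. For a rational function $f$, let $\pol f$ be the order of its pole along $D$, negative for a zero. If $\pol f\le0$ we call $f$ \emph{finite}, write $f=O(1)$, and denote its restriction to $D$ by $\bar f$. A finite point is \emph{generic on} a variety $Y$ if its restriction maps $D$ dominantly to $Y$. A time $n\ge0$ is a \emph{hit} if $\vx_n$ is finite and $\bar\vx_n$ lies on a polar curve.

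\begin{lemma}
\label{lem:seg}
At a hit $n$ on $\Gamma$, the point $\vx_n$ is generic on $\Gamma$, and there are scalars $\Lambda^\pm$ with
\begin{equation}
\vx_{n-1}=-\Lambda^-\nu+O(1),\qquad \vx_{n+1}=\Lambda^+\nu+O(1).
\label{eq:hit}
\end{equation}
The number $\pol(\Lambda^+-\Lambda^-)$ is $m(\Gamma)$ times the order of vanishing of $u_n-c$, respectively $z_n-d$, along $D$.

Suppose $k=\pol\Lambda^+>0$, and let $n+L$ be the next hit, $2\le L\le\infty$. We call the interval from $n$ to $n+L$ a \emph{segment} of order $k$. For $0<j<L$:
\begin{enumerate}[label=(\alph*)]
\item $\vx_{n+j}=\Lambda^+U_j\nu+O(1)$;
\item if $U_j\nu\ne0$, then $\pol u_{n+j}$ is $k$ when $U_j\nu$ is a null vector, and $2k$ otherwise;
\item if $U_j\nu\ne0$, then either $\ve\cdot U_j\nu\ne0$ and $\pol z_{n+j}=k$, or $z_{n+j}$ is finite and non-constant on $D$.
\end{enumerate}
If $L<\infty$, then $U_L\nu=0$, and the hit $n+L$ lies on a curve of the same kind and has $\pol\Lambda^-=k$. At a hit that ends no segment, $\Lambda^-=0$. Outside the segments all iterates are finite.
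\end{lemma}

\begin{proof}
We argue by induction on time. At a hit on a line we also prove:
\begin{equation}
(\vx_n,\ \vx_{n-1}\bmod\nu)\ \text{ is generic on }\ \Gamma\times(\CC^2/\CC\nu).
\label{eq:generic}
\end{equation}

\emph{Finite states.} Suppose $\vx_{n-1}$ and $\vx_n$ are finite. The Jacobian of $T^n$ is $1$, so $T^n$ is a local biholomorphism at a general point of $D$ and maps $D$ to a hypersurface. If $n$ is not a hit, then $\vx_{n+1}$ is finite. If $n$ is a hit, the hypersurface is $\{\vx_n\in\Gamma\}$. This gives the genericity statements, with $\Lambda^-=0$.

\emph{Crossing a hit.} We claim that $\vF(\vx_n)=M\nu+O(1)$. On a circle this holds with $M=\varphi(u_n)$, and on a vertical line with $M=h(z_n)$. On a null line write $\vx_n=t_1\nu+t_2\nu^*$ with $\nu^*=(1,\mp i)$, so that $u_n=4t_1t_2$ and $\bar t_1\neq0$. Then $M=\varphi(u_n)t_1$, and $\varphi(u_n)t_2$ is finite because the pole is simple. In all cases $\Lambda^+=\Lambda^-+M$ satisfies \eqref{eq:hit}, and $\pol M$ is as stated. On a line, the restriction of $\vF(\vx_n)-M\nu$ to $D$ is a rational function of $\bar\vx_n$. So \eqref{eq:generic} also holds with $\vx_{n+1}$ in place of $\vx_{n-1}$. If $\Lambda^+$ is finite we are back to a finite state. Assume from now on that $\Lambda=\Lambda^+$ is not finite.

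\emph{Segments starting on a circle.} Here $\nu=\vx_n$. Variation of constants gives
\begin{equation}
\vx_{n+j}=U_j\vx_{n+1}-U_{j-1}\nu+b_j\ve+\sum_{i=1}^{j-1}U_{j-i}\,\vr(\vx_{n+i}),
\label{eq:var}
\end{equation}
with constants $b_j$. We show by induction that, before the next hit, $\vr(\vx_{n+i})$ is finite. We also show that its $z$-component is $O(1/\Lambda)$ if $P_i(\mu)\ne0$, and its $y$-component is $O(1/\Lambda)$ if $P_i(a)\ne0$.

Assume this for $i<j$. Then (a) follows from \eqref{eq:var}. Moreover, by \eqref{eq:cheb}, in any component in which $U_j$ vanishes we have
\begin{equation}
\vx_{n+j}=-U_{j-1}\nu+b_j\ve+O(1/\Lambda),
\label{eq:return}
\end{equation}
and the entry of $U_{j-1}$ in that component is $\pm1$.

Let $U_j\ne0$. A non-zero quadratic form does not vanish identically on the circle, so $\pol u_{n+j}=2k$ and $\varphi_0(u)\vx=O(1/\Lambda)$. If $P_j(\mu)\neq0$, then $\pol z_{n+j}=k$ and $h_0(z)=O(1/\Lambda)$. If $P_j(\mu)=0$, then $z_{n+j}$ is non-constant by \eqref{eq:return}, so $h_0(z)$ is finite.

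Let $U_j=0$. By \eqref{eq:return}, $\vx_{n+j}$ is generic on $\Gamma+b_j\ve$. If $b_j\ne0$, this curve is not polar and $\vr$ is finite. If $b_j=0$ we have a hit, and
\[
\vx_{n+j-1}=\Lambda U_{j-1}\nu+O(1)=-\Lambda\vx_{n+j}+O(1),
\]
as required.

\emph{Segments starting on a line.} Here $\nu$ is constant. Put $\ell_j=(\xi',\xi)=(U_{j-1}\nu,U_j\nu)\ne0$ and $(\vx',\vx)=(\vx_{n+j-1},\vx_{n+j})$. We show by induction that $(\vx',\vx)=\Lambda\ell_j+O(1)$, and that the class of $(\vx',\vx)$ in $\CC^4/\CC\ell_j$ is generic on a plane
\begin{equation}
\xi'\cdot\vx-\xi\cdot\vx'=\text{const}.
\label{eq:plane}
\end{equation}
For $j=1$ this was obtained in crossing the hit.

Let $\xi\ne0$. Then \eqref{eq:plane} involves $\vx'$, so the class of $\vx$ in $\CC^2/\CC\xi$ is non-constant on $D$. There are three possibilities.
\begin{itemize}
\item $\xi^2\ne0$ and $\ve\cdot\xi\ne0$. Then $\pol u=2k$, $\pol z=k$ and $\bar\vr=0$.
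\item $\ve\cdot\xi=0$. Then $\pol u=2k$, $z$ is finite and non-constant, and $\bar\vr=h_0(\bar z)\ve$.
\item $\xi^2=0$. Then $\xi\cdot\vx$ is finite and non-constant, and $u=2\Lambda\,\xi\cdot\vx+O(1)$. So $\pol u=\pol z=k$, and $\bar\vr$ is a constant multiple of $\xi/(\overline{\xi\cdot\vx})$.
\end{itemize}
Let $\xi=0$. Then $\vx$ is generic on a line $\xi'\cdot\vx=\text{const}$. By \eqref{eq:cheb}, $\xi'=\pm\ve$ if $\nu=\ve$, and $\xi'=\pm(1,\pm i)$ if $\nu$ is null. If this line is polar, we have a hit of the same kind satisfying \eqref{eq:generic}, with $\Lambda^-=\pm\Lambda$. Otherwise $\vr$ is finite.

So, unless there is a hit, $\vr$ is finite, $\bar\vr$ is a rational function of the class of $\vx$ modulo $\xi$, and $\xi\cdot\bar\vr=0$. The map
\[
(\vx',\vx)\mapsto(\vx,\ A\vx+b\ve+\bar\vr-\vx')
\]
therefore descends to the quotients by $\ell_j$ and $\ell_{j+1}=(\xi,A\xi-\xi')$. It changes the left-hand side of \eqref{eq:plane} by the constant $b\,\xi\cdot\ve$, and its inverse has the same form. Thus it maps the plane \eqref{eq:plane} birationally onto a plane of the same type for $\ell_{j+1}$. This completes the induction.
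\end{proof}

\subsection{A lower bound for the entropy}
Let $G(\vx)$ be a non-constant product of factors $(u-c)^\theta$ and $(z-d)^\theta$, where $c$ and $d$ are poles of $\varphi$ and $h$. Put $\wt\Gamma=\theta/m(\Gamma)$ if $G$ vanishes to order $\theta\ge0$ on $\Gamma$. For a segment of order $k$, define $\gamma_j$ by $\pol G(\vx_{n+j})=\gamma_jk$. Lemma \ref{lem:seg} determines these numbers and shows that $\gamma_j\ge0$. From now on $s=3/5$.

\begin{proposition}
\label{prop:count}
Suppose that for every $D$ each segment, going from $\Gamma$ to $\Gamma'$, satisfies
\begin{equation}
\sum_{0<j<L}\gamma_js^j\ \ge\ \wt\Gamma+s^L\wt\Gamma',
\label{eq:crit}
\end{equation}
where the last term is absent if $L=\infty$. Then $S\ge\log(5/3)$.
\end{proposition}

\begin{proof}
Suppose $S<\log(5/3)$. For an irreducible hypersurface $D\subset\mathbb{P}^4$ put
\[
\Sigma_D=\sum_{n\ge0}s^n\pol_DG(\vx_n).
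\]
The zero and polar divisors of $G(\vx_n)$ have the same degree, which is $O(\lambda^n)$ for some $\lambda<1/s$. Hence $\sum_D(\deg D)\,\Sigma_D=0$, and the double series converges absolutely.

Along the hyperplane at infinity, the leading terms of $(\vx_{n-1},\vx_n)$ evolve by an invertible linear map, so they stay generic. Thus every $G(\vx_n)$ has a pole there, and $\Sigma_D>0$.

For any other $D$, Lemma \ref{lem:seg} shows that $G(\vx_n)$ vanishes along $D$ only at hits. At a hit on $\Gamma$ the order of the zero is
\[
\wt\Gamma\cdot\pol(\Lambda^+-\Lambda^-)\le\wt\Gamma\cdot(k^++k^-),
\]
where $k^+$ and $k^-$ are the orders of the segments starting and ending there, or $0$ if there is none. Summing over the segments, with starting time $n$ and order $k$, we get
\[
\Sigma_D\ge\sum ks^n\Bigl(\sum_{0<j<L}\gamma_js^j-\wt\Gamma-s^L\wt\Gamma'\Bigr)\ge0 .
\]
This contradicts $\sum_D(\deg D)\,\Sigma_D=0$.
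\end{proof}

To check \eqref{eq:crit} it is enough to know the first few $\gamma_j$ and a lower bound for $L$. We shall use the values
\[
s^2=0.36,\quad s^3=0.216,\quad s^4=0.1296,\quad s^5=0.07776,\quad s^6=0.046656 .
\]

\subsection{The scalar equation}
The scalar case is close to the classifications in \cite{Suris89,HK,Halburd}. We include a proof because we need the bound $\log(5/3)$.

\begin{lemma}
\label{lem:scalar}
Suppose $z_{n+1}+z_{n-1}=f(z_n)$, with $f$ rational, has entropy less than $\log(5/3)$. Then $f=\mu z+b+O(1/z)$ at infinity, and $f$ has $\delta\le2$ finite poles, counted with multiplicity. Moreover:
\begin{itemize}
\item if $\delta=2$, with poles $d_1,d_2$, then $\mu=0$ and $b=d_1+d_2$;
\item if $\delta=1$, with pole $d$, then $\mu\in\{0,-1\}$ or $(\mu,b)=(1,d)$.
\end{itemize}
In particular $f$ has one of the forms \eqref{eq:scalar}.
\end{lemma}

\begin{proof}
Consider the planar system with $\varphi=0$ and $h=f$, which has the same entropy. Lemma \ref{lem:inf} gives the behaviour at infinity. All segments start on vertical lines, and $\gamma_j=\deg G$ whenever $P_j(\mu)\ne0$.

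Take a segment starting on $z=d$. If $\mu=0$, the recurrence gives $\bar z_{n+2}=b-d$. If this is not a pole, it then gives $\bar z_{n+4}=d$. If $\mu=1$, it gives $\bar z_{n+3}=2b-d$.

Let $G$ be the denominator of $f$, so that all weights are $1$. In each of the following cases, \eqref{eq:crit} follows from the inequality shown:
\[
\begin{array}{l|l|l}
\delta\ge3 & L\ge2 & 3s\ge1+s^2\\
\delta=2,\ \mu\ne0 & L\ge3 & 2s+2s^2\ge1+s^3\\
\delta=2,\ \mu=0,\ d_1=d_2,\ b\ne2d_1 & L=4 & 2s+2s^3\ge1+s^4\\
\delta=1,\ \mu\notin\{0,\pm1\} & L\ge4 & s+s^2+s^3\ge1+s^4\\
\delta=1,\ \mu=1,\ b\ne d & L\ge6 & s+s^2+s^4+s^5\ge1+s^6
\end{array}
\]
So Proposition \ref{prop:count} excludes these cases.

It remains to exclude $\delta=2$, $\mu=0$, $d_1\ne d_2$, $b\ne d_1+d_2$. Here each segment ends on the line where it starts. Number the poles so that $b\ne2d_2$, and take $G=(z-d_1)(z-d_2)^2$. For segments on $z=d_1$ we use $3s\ge1+s^2$. Segments on $z=d_2$ have $L=4$, and we use $3s+3s^3\ge2+2s^4$.

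Finally, the first function in \eqref{eq:scalar} covers the affine case with $\kappa_0=\kappa_1=0$, and the case $\delta=1$, $\mu=-1$ with $\kappa_0=0$, $\kappa_1=1$. It covers the non-affine cases with $\mu=0$ by taking the denominator $(z-d_1)(z-d_2)$, where $d_1=d$ and $d_2=b-d$ if $\delta=1$. The case $(\mu,b)=(1,d)$ is the second function.
\end{proof}

\subsection{The vector equation}

\begin{proposition}
\label{prop:list}
If $S<\log(5/3)$, the system belongs to one of the families (A)--(D).
\end{proposition}

\begin{proof}
Lemma \ref{lem:inf} gives \eqref{eq:asym}. Multiply $y_{-1}$ and $y_0$ by $t$. As $t\to0$ and as $t\to\infty$, the function $z_n$ tends to the solution of the scalar equation with
\[
f_0(z)=z\varphi(z^2)+h(z)\qquad\text{and}\qquad f_\infty(z)=az+h(z),
\]
respectively. In the second limit, $y_n/t$ tends to a solution of $y_{n+1}+y_{n-1}=ay_n$, so that $u_n\to\infty$. Such limits do not raise degrees. Hence Lemma \ref{lem:scalar} applies to both $f_0$ and $f_\infty$.

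If $\varphi$ is constant we obtain family (A). Assume it is not, so that it has a pole $c$. The poles of $f_0-f_\infty=z\varphi_0(z^2)$ have order at most two, so $\varphi$ has at most a simple pole at $0$. We may therefore use Proposition \ref{prop:count}.

Suppose that $h$ has a pole $d$, and take $G=(u-c)^2(z-d)^3$. A segment starting on a circle or a vertical line has $\gamma_1=7$ and weights at most $3$. A segment starting on a null line has $\gamma_1=5$ and weights at most $2$. Since $7s\ge3(1+s^2)$ and $5s\ge2(1+s^2)$, condition \eqref{eq:crit} holds, a contradiction.

So $h$ is affine and $f_0=\mu z+b+z\varphi_0(z^2)$. As $f_0$ has at most two poles, $\varphi_0=\alpha/(u-c)$ with $\alpha\neq0$. We now take $G=u-c$.

If $c\ne0$, the poles of $f_0$ are $\pm\sqrt c$, and Lemma \ref{lem:scalar} gives $\mu=b=0$. If $a\ne0$, then $U_2\ne0$, so $L\geq3$ and $\gamma_1=\gamma_2=2$. This is excluded by $2s+2s^2\ge1+s^3$. Thus $a=0$, which is family (B).

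If $c=0$, Lemma \ref{lem:scalar} gives $\mu\in\{0,-1\}$ or $(\mu,b)=(1,0)$. If $a^2\ne\mu^2$, then $U_2\nu=(\mu,\pm ia)$ has non-zero square, so $L\ge3$, $\gamma_1=1$ and $\gamma_2=2$. This is excluded by $s+2s^2\ge1+s^3$. Thus $a=\pm\mu$. For $\mu=0$ this is family (C), and for $\mu=\pm1$ it is family (D) with $\tau=-A$.
\end{proof}

\section{From invariants to entropy}
\label{sec:liou}

We return to arbitrary $N\geq2$ and prove that (i) implies (ii). Let $\vH(\vx,\vx')$ be an $N$-tuple of independent commuting real rational invariants, so that
\begin{equation}
\vH(\vF(\vx)-\vx',\vx)=\vH(\vx,\vx').
\label{eq:invar}
\end{equation}

\begin{lemma}
\label{lem:rat}
The functions $\varphi$ and $h$ are rational.
\end{lemma}

\begin{proof}
Let $E(\vx)\subset\CC^N$ be the space of directions along which $\vH(\vx,\cdot)$ is constant. By \eqref{eq:invar}, for general $\vx$ it is also the space of directions along which $\vH(\cdot,\vx)$ is constant. Both spaces are kernels of linear systems with coefficients in $\RR[\vx]$. So on a Zariski open set they coincide, vary continuously, and are defined over $\RR$ for real $\vx$.

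At a general point $(\vx,\vx')$, the kernel of $d\vH$ contains $0\oplus E(\vx)$ and $E(\vx')\oplus0$. This kernel is Lagrangian, so $E(\vx)$ is orthogonal to $E(\vx')$. Letting $\vx'$ tend to a real $\vx$, we get $E(\vx)=0$.

Now consider the constructible set of pairs $(\vx,\mathbf{f})$ such that $\vH(\mathbf{f}-\vx',\vx)=\vH(\vx,\vx')$ identically in $\vx'$. It contains the graph of $\vF$ over an open set. The difference of two solutions $\mathbf{f}$ is a period of the rational map $\vH(\cdot,\vx)$, so it lies in $E(\vx)$ and vanishes for general $\vx$. Hence this set is generically the graph of a rational map, and $\vF$ is rational. Its $\vy$-component shows that $\varphi$ is rational, and then its $z$-component shows that $h$ is.
\end{proof}

For a birational map $f$ of a complex projective variety, let $\lambda_1(f)$ be its first dynamical degree. Its logarithm is the algebraic entropy. We use two known results.
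\begin{enumerate}[label=(R\arabic*)]
\item There is a dominant rational map $\Phi$ with $\Phi\circ f=\Phi$ whose fibre through a very general point is the Zariski closure of the orbit of that point \cite[Th\'eor\`eme 4.1]{AC}.
\item If $f$ preserves a fibration, then $\lambda_1(f)$ is the larger of the first dynamical degree of the map on the base and the first relative dynamical degree. The latter is $1$ if the fibres have dimension at most one. If $f$ fixes every fibre, it is the dynamical degree on a very general fibre \cite{DN}.
\end{enumerate}

\begin{proposition}
\label{prop:zero}
The entropy of $T$ vanishes.
\end{proposition}

\begin{proof}
For $N=2$ put $\bar T=T$, regarded as a Poisson map with a single leaf. Apply (R1) to $\bar T$, and let $\bar Z$ be a very general fibre. It lies in a four-dimensional symplectic leaf. It is the closure of the image of $Z$, the Zariski closure of a very general orbit of $T$.

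The variety $Z$ is isotropic, because it lies in a fibre of $\vH$ and $d\vH$ has rank $N$ along the orbit. For $N\ge3$ it also lies in a level set of $\vy\wedge\vy'$. On this level set $\vy$ and $\vy'$ stay in a fixed plane and have fixed angular momentum. So the symplectic form restricts there to $dz\wedge dp_z+d\rho\wedge dp_\rho$, which is the pull-back of the symplectic form of the leaf. Hence $\bar Z$ is isotropic in its leaf, and $\dim\bar Z\le2$.

Replacing $\bar T$ by an iterate, we may assume that the fibres are irreducible. If $\dim\bar Z\le1$, then $\lambda_1(\bar T)=1$ by (R2). If $\dim\bar Z=2$, the fibres are Lagrangian. Choose two functions on the base whose pull-backs are independent on the leaves. Their Hamiltonian vector fields are tangent to the fibres, independent, commuting, and invariant under $\bar T$. The dual one-forms on $\bar Z$ are therefore closed and invariant. By Lemma \ref{lem:surf} in the Appendix and by (R2), again $\lambda_1(\bar T)=1$.

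So the degrees of $z_n$ and $u_n$ grow subexponentially. The linear recurrence $\vy_{n+1}=\varphi(u_n)\vy_n-\vy_{n-1}$ gives $\deg\vy_n\le1+\sum_{j<n}\deg\varphi(u_j)$. Hence $S=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:rat} and Proposition \ref{prop:zero} show that (i) implies (ii), which trivially implies (iii). Proposition \ref{prop:list} shows that (iii) implies (iv). By Section \ref{sec:int} and Remark \ref{rem:lift}, (iv) implies both (i) and (v), with polynomial invariants. By Remark \ref{rem:lift}, (v) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:radial}]
By Remark \ref{rem:lift}, a rational invariant of the $\Sl_2(\RR)$ map independent of the Casimir gives (i). The members of (A)--(D) with $h\equiv0$ are exactly those listed. The stated invariants are symmetric and $\iota$-invariant, and they are not functions of the Casimir. For any other $\varphi$, Theorem \ref{thm:main} excludes $N$ independent commuting rational invariants, while $N-1$ are given in \cite{GLT}.
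\end{proof}

\section{Conclusions}
\label{sec:concl}

We have shown that four families exhaust the systems \eqref{eq:sys} that are Liouville integrable with rational invariants. Within this class, Liouville integrability, integrability of the evolution of the generators, and vanishing of the entropy are the same property. In the radial case the number $N-1$ of commuting invariants found in \cite{GLT} cannot be improved by rational functions, except for the three types of $\varphi$ in Corollary \ref{cor:radial}.

Three questions are not answered here.
\begin{enumerate}
\item A non-integrable system \eqref{eq:sys} has $N-2$ or $N-1$ independent commuting rational invariants at most. The maximum is $N-1$ if $h\equiv0$ or $\varphi$ is constant. We do not determine it in the other cases.
\item Non-rational invariants are not treated. Scalar examples with transcendental invariants are known \cite{Suris89}.
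\item The general $h_6$ potentials of \cite{DG} need not behave as in \eqref{eq:asym} at infinity, so Lemma \ref{lem:seg} would have to be extended to cover them. The conjecture of \cite{GLT} for other coalgebras is also outside our scope.
\end{enumerate}

\appendix
\section{Surface maps with invariant one-forms}

We use the following result \cite{Cantat,DF}. If a birational map $f$ of a smooth complex projective surface $Y$ has $\lambda_1(f)>1$, then either $b_1(Y)=0$, or $f$ is birationally conjugate to an automorphism of an abelian surface.

\begin{lemma}
\label{lem:surf}
If a birational map $f$ of a projective surface preserves two closed rational one-forms $\theta_1,\theta_2$ with $\theta_1\wedge\theta_2\ne0$, then $\lambda_1(f)=1$.
\end{lemma}

\begin{proof}
Pass to a smooth model $Y$, and suppose $\lambda_1(f)>1$.

Let $b_1(Y)=0$. Take a basis of the $\mathbb{Q}$-span of the residues of $\theta_1$. The residue divisor has zero cohomology class, so its coordinates in this basis have principal multiples. Closed forms without residues are exact. This gives the classical decomposition
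\[
\theta_1=dv_0+\sum_{j\geq1}c_j\,d\log v_j,
\]
with rational functions $v_j$ and $\mathbb{Q}$-independent constants $c_j$. Taking residues in $f^*\theta_1=\theta_1$ shows that $f^*v_j/v_j$ is constant for $j\ge1$. Then $f^*v_0-v_0$ is constant as well. At least one of the $v_j$, $j\ge0$, is non-constant, and it semi-conjugates $f$ to a M\"obius map. By (R2), $\lambda_1(f)=1$, a contradiction.

Let $f$ be an automorphism of an abelian surface. It has a non-zero nef class $\eta$ with $f^*\eta=\lambda_1(f)\eta$, and so $\eta^2=0$. The polar divisor $\Delta$ of $\theta_i$ is invariant, so $\eta\cdot\Delta=0$. Since $\Delta^2\ge0$, the Hodge index theorem makes the class of $\Delta$ proportional to $\eta$, and invariance then forces $\Delta=0$. So $\theta_1$ and $\theta_2$ are holomorphic, and they span all holomorphic one-forms. Therefore $f$ is a translation, again a contradiction.
\end{proof}

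\end{document}
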